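\documentclass[11pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\title{Symmetric and Exterior Shifting are Incomparable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Span}{span}

\begin{document}
\maketitle

\begin{abstract}
Aramova, Herzog and Hibi conjectured that the graded Betti numbers of the symmetric shifting of a simplicial complex are at most those of its exterior shifting, and Kalai asked whether the symmetric shifting always comes first lexicographically. We show that both statements fail in every dimension at least $2$, for exterior shifting in any characteristic. In dimension $2$ there is a counterexample on $39$ vertices. The proof compares the two corresponding spaces of stresses on a union of simplices. We also show that both statements hold for graphs when exterior shifting is taken in characteristic $2$.
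\end{abstract}

\section{Introduction}\label{SecIntro}
Kalai associated with a simplicial complex $K$ on $[n]$ two shifted complexes having the same face numbers as $K$: its exterior shifting $\Delta^e(K)$ and its symmetric shifting $\Delta^s(K)$; see \cite{KalaiSurvey}. Throughout, $\Delta^s$ is taken in characteristic zero and $\Delta^e$ over a field $\F$ of any characteristic. The two operators share most of their basic properties, but they are different. For example, $\{3,4\}$ is an edge of $\Delta^e(K_{3,3})$ and not of $\Delta^s(K_{3,3})$.

It has been expected that they always differ in this direction. Let $\beta_{i,j}(\Gamma)$ denote the graded Betti numbers of the Stanley--Reisner ideal of $\Gamma$. Write $\Gamma\leq_L\Gamma'$ if, in each dimension where $\Gamma$ and $\Gamma'$ differ, the lexicographically first face of their symmetric difference lies in $\Gamma$.

\begin{conj}\label{Conj}
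For every simplicial complex $K$:

(a) (Aramova, Herzog and Hibi \cite{AHH}) $\beta_{i,j}(\Delta^s(K))\leq\beta_{i,j}(\Delta^e(K))$ for all $i,j$.

(b) (Kalai \cite{KalaiSurvey}, as a question) $\Delta^s(K)\leq_L\Delta^e(K)$.
\end{conj}

Part (a) is the middle link in the conjectured chain
$$\beta_{i,j}(K)\leq\beta_{i,j}(\Delta^s(K))\leq\beta_{i,j}(\Delta^e(K))\leq\beta_{i,j}(\Delta^c(K)),$$
where $\Delta^c$ is any combinatorial shifting. The first inequality was proved in \cite{AHH}, in characteristic zero, and the third by Murai and Hibi \cite{MH}. To our knowledge the second has remained open. We disprove both parts of Conjecture \ref{Conj}:

\begin{thm}\label{ShiftThm}
Let $k,r\geq3$ and $n\geq r(r^2+r+2k-5)$. There is a $(k-1)$-dimensional complex $K$ on $[n]$ such that the $k$-sets in $\Delta^e(K)$ are exactly those which meet $[r]$, while $\{r+1,\dots,r+k\}\in\Delta^s(K)$. This complex satisfies
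$$\beta_{0,k+1}(\Delta^s(K))>\beta_{0,k+1}(\Delta^e(K))\qquad\text{and}\qquad\Delta^s(K)\not\leq_L\Delta^e(K).$$
\end{thm}

Thus (a) fails already for the number of minimal generators. For $k=r=3$ one can take $n=39$.

The number of $k$-sets in $\Delta^s(K)$ which avoid $[r]$ equals the dimension $\sigma^s_{k,r}(K)$ of a space of stresses on $K$. The same holds for $\Delta^e(K)$ and a number $\sigma^e_{k,r}(K)$. For a graph $G$, the condition $\sigma^s_{2,r}(G)=0$ says that $G$ is generically $r$-stress free, and $\sigma^e_{2,r}(G)=0$ says that $G$ is $r$-acyclic in the sense of \cite{KalaiHyper}. Theorem \ref{ShiftThm} is deduced from our main theorem:

\begin{thm}\label{MainThm}
For all $k,r\geq3$ there is a complex $K$ with $r(r^2+r+2k-5)$ vertices such that $\sigma^s_{k,r}(K)=\sigma^e_{k,r}(K)+1$, whatever the characteristic of $\F$.
\end{thm}

Nevo \cite{Nevo} bounded both shiftings of a graph with an excluded minor by running one argument on the two stress matrices, using special positions of the vertices to contract edges, and gluing along cliques. We too treat the two matrices in parallel and glue along cliques, here in higher dimensions and in the pattern of an arbitrary complex. On such a union the two stress spaces still have equal dimension. However, a homology class of the pattern contributes a space of motions, which is an \emph{exterior} power in the symmetric theory and a \emph{symmetric} power in the exterior theory. Faces attached along this class therefore see the two algebras interchanged, and the discrepancy known from complete bipartite graphs reappears with the opposite sign.

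The hypothesis $r\geq3$ cannot be dropped. In characteristic $2$ neither can $k\geq 3$:

\begin{thm}\label{PosThm}
Let $k\geq2$ and $r\geq1$. The inequality $\sigma^s_{k,r}(K)\leq\sigma^e_{k,r}(K)$ holds for every $K$ if

(a) $r\leq2$, or

(b) $k=2$ and $\F$ has characteristic $2$.

\noindent If $\F$ has characteristic $2$, both parts of Conjecture \ref{Conj} hold for graphs.
\end{thm}

For graphs this inequality is a problem going back to \cite{KalaiHyper}. Crespo Ruiz and Santos \cite{CS} proved it for bipartite graphs, and for $r=2$ by placing the vertices on the moment curve; our proof of (a) is their argument carried over to all $k$. For recent work on the two matroids when $k=r=2$ see Tyomkyn \cite{Tyomkyn}. In characteristic $2$, Theorems \ref{MainThm} and \ref{PosThm} decide the inequality for every pair $(k,r)$. In other characteristics we leave one case open:

\begin{prob}
Let $r\geq3$ and $\mathrm{char}\,\F\neq2$. Is every $r$-acyclic graph generically $r$-stress free?
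\end{prob}

Section \ref{SecStress} puts the two kinds of stresses in a common chain complex. Section \ref{SecGlue} computes its homology on unions of simplices, and Section \ref{SecProof} proves Theorem \ref{MainThm}. In Section \ref{SecShift} we pass to algebraic shifting and prove Theorems \ref{ShiftThm} and \ref{PosThm}.

\section{Stresses}\label{SecStress}
All complexes are finite, contain the empty face, and have ordered vertices. Fix $k\geq0$ and $r\geq1$. We work in one of two settings, each consisting of a vector space $W$ and a graded algebra $A$:
\begin{center}
\begin{tabular}{lll}
symmetric setting: & $W=\R^{r+k-1}$, & $A=\bigwedge W$;\\
exterior setting: & $W=\F^{r}$, & $A=\Sym W$.
\end{tabular}
\end{center}
Note that it is the symmetric setting which uses the exterior algebra. Assign to the vertices vectors $p_v\in W$ in general position, meaning that any $\dim W$ or fewer of them are independent. For $F=\{v_1<\dots<v_i\}$ let $p_F=p_{v_1}\cdots p_{v_i}\in A_i$, and put
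$$J_F=(p_FA)\cap A_k.$$
Then $J_\emptyset=A_k$, $J_F\subseteq J_G$ whenever $G\subseteq F$, and $J_F=0$ for $|F|>k$. For $|F|=i\leq k$, the space $J_F$ is isomorphic to $\bigwedge^{k-i}\R^{r+k-1-i}$ or to $\Sym^{k-i}\F^r$. So in both settings
\begin{equation}\label{EqDim}
\dim J_F=\binom{r+k-1-i}{k-i}.
\end{equation}

Let $C_j(K;J)=\bigoplus_{F\in K,\,|F|=j+1}J_F$ for $j\geq-1$. These spaces form a subcomplex of the augmented simplicial chain complex of $K$ with coefficients in $A_k$. Denote its homology by $H_j(K;J)$. In the symmetric setting this is a form of the chain complex of skeletal rigidity; see Tay and Whiteley \cite{TW}.

A \emph{stress} on $K$ is an element of the top group $H_{k-1}(K;J)$. Put $\epsilon(v,G)=(-1)^{|\{u\in G:\,u<v\}|}$. A stress amounts to scalars $c_F$ indexed by the $k$-sets, with $c_F=0$ for $F\notin K$, such that
$$\sum_{v\notin G}\epsilon(v,G)\,c_{G\cup v}\,p_{G\cup v}=0\qquad\text{for every $(k-1)$-set }G.$$
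In the symmetric setting $\epsilon(v,G)p_{G\cup v}=p_v\wedge p_G$, so this reads
\begin{equation}\label{EqSym}
\sum_{v\notin G}c_{G\cup v}\,p_v\in\Span\{p_u:u\in G\}.
\end{equation}
In the exterior setting we may cancel $p_G$, and it reads
\begin{equation}\label{EqExt}
\sum_{v\notin G}\epsilon(v,G)\,c_{G\cup v}\,p_v=0.
\end{equation}

Define $\sigma^s_{k,r}(K)$ and $\sigma^e_{k,r}(K)$ to be the dimensions of these two spaces of stresses for generic $p$, i.e. when the coordinates of the $p_v$ are algebraically independent over the prime field. (Enlarge $\F$ if necessary.) Each is the nullity of a matrix whose columns are indexed by the $k$-sets of $K$ and whose entries are integer polynomials in the coordinates. Specializing the coordinates, or reducing modulo a prime, cannot increase the rank of such a matrix.

\begin{prop}\label{Simplex}
If $\Sigma$ is the complex of all subsets of a set of $m\geq r$ vertices, then $H_j(\Sigma;J)=0$ for $j\leq k-2$.
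\end{prop}
\noindent\textit{Proof}: We use induction on $m$, for all $k$ at once. For $k=0$ there is nothing to prove, so let $k\geq1$.

Suppose $m=r$. Extend the $p_v$ to a basis of $W$. Then $J_F$ is spanned by the monomials of degree $k$ in this basis which are divisible by $p_F$. Hence $C(\Sigma;J)$ is a direct sum over the monomials $\mu$ of degree $k$, the summand of $\mu$ being the augmented chain complex of the simplex on $\{v:p_v\text{ divides }\mu\}$. This set is never empty. Indeed, in the exterior setting the $p_v$ are the whole basis, and in the symmetric setting $\mu$ has $k$ distinct factors while only $k-1$ basis vectors were added. So every summand is exact.

Suppose $m>r$. Let $v$ be the last vertex and let $\Sigma'$ be the simplex on the others. Put $A'=\bigwedge(W/\R p_v)$ in the symmetric setting and $A'=A$ in the exterior setting. In either case $A'$ is the algebra for the parameters $(k-1,r)$, and the images of the other vectors are in general position. Let $J'$ be the corresponding system of subspaces. Multiplication by $p_v$ is injective on $A'_{k-1}$ and takes $J'_G$ onto $J_{G\cup v}$. This gives an exact sequence of chain complexes
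$$0\to C_j(\Sigma';J)\to C_j(\Sigma;J)\to C_{j-1}(\Sigma';J')\to0.$$
For $j\leq k-2$ both $H_j(\Sigma';J)$ and $H_{j-1}(\Sigma';J')$ vanish by induction. $\blacksquare$

\section{Gluing simplices}\label{SecGlue}
For a complex $L$ on a vertex set $V$, let $L[r]$ be the complex on $V\times[r]$ whose faces are the sets that project onto faces of $L$. Identify $L$ with its copy on $V\times\{1\}$. The inclusion $L\subseteq L[r]$ is a homotopy equivalence, because the union of a face of $L[r]$ with its projection is again a face.

The complex $L[r]$ is a union of simplices, and every nonempty intersection of facets has at least $r$ vertices. The next statement is analogous to the clique sum step of \cite{Nevo}. In the symmetric setting it is close in spirit to Schenzel's computation for Buchsbaum complexes \cite{Schenzel}.

\begin{prop}\label{Glue}
For every $L$, the inclusions $J_F\subseteq A_k$ induce isomorphisms
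$$H_j(L[r];J)\to\widetilde H_j(L[r];A_k)\qquad(j\leq k-2).$$
\end{prop}
\noindent\textit{Proof}: We use induction on the number of faces of $L$. If $L=\{\emptyset\}$ the two chain complexes coincide. If $L$ is a nonempty simplex, then $L[r]$ is a simplex with at least $r$ vertices and both sides vanish, the left one by Proposition \ref{Simplex}.

Otherwise $L=X\cup Y$ for proper subcomplexes $X,Y$. Then $L[r]=X[r]\cup Y[r]$ and $X[r]\cap Y[r]=(X\cap Y)[r]$. Both chain complexes are direct sums over faces, so each has a Mayer--Vietoris sequence, and the inclusion maps one sequence to the other. The two terms on either side of the $j$th homology of $L[r]$ involve only $X$, $Y$ and $X\cap Y$, in degrees $j$ and $j-1$. The five lemma completes the induction. $\blacksquare$

\medskip
Let $\cF$ be a family of $k$-sets. Call a complex $L$ a \emph{frame} for $\cF$ if
\begin{itemize}
\item[(i)] $\widetilde H_j(L;\Z)=0$ for $j<k-2$, and $\widetilde H_{k-2}(L;\Z)\cong\Z$;
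\item[(ii)] each $F\in\cF$ is a minimal nonface of $L$, and the cycle $\partial F$ generates $\widetilde H_{k-2}(L;\Z)$.
\end{itemize}
Let $\rho^s(\cF)$ and $\rho^e(\cF)$ be the dimension of $\Span\{p_F:F\in\cF\}\subseteq A_k$ for generic $p$, in the symmetric and the exterior setting respectively.

\begin{prop}\label{Reverse}
If $L$ is a frame for $\cF$ and $K=L[r]\cup\cF$, then
$$\sigma^s_{k,r}(K)-\sigma^e_{k,r}(K)=\rho^e(\cF)-\rho^s(\cF).$$
\end{prop}
\noindent\textit{Proof}: Work in either setting. By Proposition \ref{Glue} and (i), $H_j(L[r];J)=0$ for $j<k-2$, and $H_{k-2}(L[r];J)\cong A_k$. Adding $F\in\cF$ adds one generator to $C_{k-1}$. Its boundary is the cycle $\partial F\otimes p_F$, which by (ii) corresponds to $\pm p_F\in A_k$. Therefore $H_j(K;J)=0$ for $j<k-2$, and
$$H_{k-2}(K;J)\cong A_k/\Span\{p_F:F\in\cF\}.$$
Let $f_{i-1}$ be the number of faces of $K$ of size $i$. Computing the Euler characteristic with (\ref{EqDim}) gives
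\begin{equation}\label{EqEuler}
\sigma_{k,r}(K)+\rho(\cF)=\binom{r+k-1}{k}+\sum_{i=0}^k(-1)^{k-i}f_{i-1}\binom{r+k-1-i}{k-i}.
\end{equation}
The right hand side is the same in the two settings. $\blacksquare$

\begin{prop}\label{Frame}
Let $k\geq3$, let $H$ be a connected graph with $a$ vertices and $b\geq1$ edges, and let $R$ be a set of $k-2$ further vertices. Then $\{R\cup e:e\in E(H)\}$ has a frame with $a+b+2(k-3)$ vertices.
\end{prop}
\noindent\textit{Proof}: First let $k=3$ and $R=\{o\}$. Join $o$ by an edge to every vertex of $H$. The first homology of the resulting graph is free, with basis the $3$-cycles $t_e=\partial(o\cup e)$, $e\in E(H)$. Order the edges of $H$ so that each edge but the first meets an earlier one. For each such edge $e=\{v,w\}$ choose an earlier edge $e'=\{u,v\}$, and attach a cone with a new apex over the $4$-cycle $o,u,v,w$. This imposes the relation $t_e=\pm t_{e'}$.

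The resulting complex $L$ is connected, $H_1(L;\Z)\cong\Z$, and every $t_e$ is a generator. Every triangle of $L$ contains one of the new apices, so $o\cup e\notin L$. The number of vertices is $1+a+(b-1)$.

To pass from $k$ to $k+1$, let $L$ be a frame for $\cF$, take new vertices $z,z'$, and put
$$L'=(z*L)\cup\bigl(z'*(L\cup\cF)\bigr).$$
The two cones meet in $L$, so the Mayer--Vietoris map $\widetilde H_j(L';\Z)\to\widetilde H_{j-1}(L;\Z)$ is an isomorphism for all $j$. For $F\in\cF$ the set $F\cup z$ is a minimal nonface of $L'$, and this map takes the class of $\partial(F\cup z)$ to that of $\pm\partial F$. Hence $L'$ is a frame for $\{F\cup z:F\in\cF\}$. $\blacksquare$

\section{Proof of Theorem \ref{MainThm}}\label{SecProof}
Let $H_0$ be the disjoint union of the complete graphs on $\{u_1,\dots,u_r\}$ and on $\{w_1,\dots,w_r\}$, i.e. the complement of $K_{r,r}$. Let $R$ be a set of $k-2$ further vertices, and let
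$$\cF=\{R\cup e:e\in E(H_0)\}.$$
Adding the edge $\{u_1,w_1\}$ to $H_0$ gives a connected graph with $2r$ vertices and $r(r-1)+1$ edges. Proposition \ref{Frame} provides a frame $L$ for the family of this graph, with $r^2+r+2k-5$ vertices. It is also a frame for the subfamily $\cF$. Put $K=L[r]\cup\cF$. By Proposition \ref{Reverse} it remains to show that $\rho^e(\cF)=\rho^s(\cF)+1$.

In the symmetric setting let $\overline W=W/\Span\{p_v:v\in R\}$, a space of dimension $r+1$. Multiplication by $p_R$ embeds $\bigwedge^2\overline W$ in $A_k$. The vectors of the two cliques span distinct hyperplanes $U,U'$ of $\overline W$, and $\bigwedge^2U\cap\bigwedge^2U'=\bigwedge^2(U\cap U')$. Hence
$$\rho^s(\cF)=\dim\Bigl({\textstyle\bigwedge^2U+\bigwedge^2U'}\Bigr)=2\binom r2-\binom{r-1}2=\binom{r+1}2-1.$$

In the exterior setting multiplication by $p_R$ embeds $\Sym^2W$ in $A_k$. We claim that the $p_e$, $e\in E(H_0)$, span $\Sym^2W$. It suffices to check this in one special position. Take a basis $z_1,\dots,z_r$ of $W$, with indices modulo $r$, and put $p_{u_i}=z_i$ and $p_{w_i}=z_i+z_{i+1}$. The first clique gives all $z_iz_j$ with $i\neq j$. Since $r\geq3$, modulo these monomials
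$$p_{w_{i-1}}p_{w_i}=(z_{i-1}+z_i)(z_i+z_{i+1})\equiv z_i^2.$$
This proves the claim in every characteristic. So $\rho^e(\cF)=\binom{r+1}2$. $\blacksquare$

\medskip
\noindent\textbf{Remark} For $k=r=3$ the frame $L$ has $13$ vertices, $37$ edges and $24$ triangles, and $K$ has $39$ vertices, $372$ edges and $1333$ triangles. Equation (\ref{EqEuler}) gives $\sigma^s_{3,3}(K)=446$ and $\sigma^e_{3,3}(K)=445$. Both numbers are additive under disjoint unions, so the difference can be made arbitrarily large.

\section{Algebraic shifting}\label{SecShift}
\subsection{shifting and stresses}
We recall the definitions from \cite{KalaiSurvey}. Let $K$ be a complex on $[n]$.

Let $E(K)$ be the exterior algebra over $\F$ on $e_1,\dots,e_n$, modulo the monomials $e_F$ with $F\notin K$. Let $g_1,\dots,g_n$ be generic linear combinations of the $e_v$. A $k$-set $T$ belongs to $\Delta^e(K)$ when, in $E(K)$, the product $g_T$ is not in the span of the $g_{T'}$ with $T'$ a lexicographically earlier $k$-set.

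Let $S=\R[x_1,\dots,x_n]$, let $\R[K]$ be its quotient by the monomials $x_F$ with $F\notin K$, and let $y_1,\dots,y_n$ be generic linear forms. Order the monomials $y_{i_1}\cdots y_{i_k}$, $i_1\leq\dots\leq i_k$, lexicographically by $(i_1,\dots,i_k)$. Select those which, in $\R[K]$, are not in the span of earlier ones. The $k$-sets of $\Delta^s(K)$ are the sets $\{i_1-k+1,i_2-k+2,\dots,i_k\}$ coming from the selected monomials with $i_1\geq k$.

Both $\Delta^e(K)$ and $\Delta^s(K)$ are simplicial complexes with the face numbers of $K$. They are \emph{shifted}: replacing a vertex of a face by a smaller vertex outside it gives a face. Up to reversing the order of the vertices, they are the complexes considered in \cite{AHH}.

The following dictionary is known; see Kalai \cite{KalaiHyper}, Lee \cite{Lee} and Nevo \cite{Nevo}. We include a proof in the form needed here.

\begin{prop}\label{Dictionary}
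Let $k\geq1$. The number of $k$-sets of $\Delta^e(K)$ which avoid $[r]$ is $\sigma^e_{k,r}(K)$, and the number of $k$-sets of $\Delta^s(K)$ which avoid $[r]$ is $\sigma^s_{k,r}(K)$.
\end{prop}
\noindent\textit{Proof}: If $n<r+k$ then no $k$-set avoids $[r]$. There is no nonzero stress either, as the sums in (\ref{EqSym}) and (\ref{EqExt}) have at most $r$ terms. So let $n\geq r+k$.

The $k$-sets which meet $[r]$ form an initial segment of the order. Hence the first number is the dimension of $(E(K)/(g_1,\dots,g_r))_k$. Let $p_v\in\F^r$ list the coefficients of $e_v$ in $g_1,\dots,g_r$. A functional $e_F\mapsto c_F$ on $E(K)_k$ vanishes on all $g_i\wedge e_G$ with $i\leq r$ exactly when (\ref{EqExt}) holds. This proves the first assertion.

Likewise the second number is the dimension of $(\R[K]/\Theta)_k$, where $\Theta$ is the ideal generated by $y_1,\dots,y_{r+k-1}$. Let $p_v\in W$ list the coefficients of $x_v$ in these forms. The linear forms in $\Theta$ are $\theta_\lambda=\sum_v\lambda(p_v)x_v$, $\lambda\in W^*$. Let $Q$ be the span of the squarefree monomials of degree $k$ in $S$, modulo the elements $\theta_\lambda x_G$ with $|G|=k-1$ and $\lambda(p_u)=0$ for all $u\in G$. We show that the natural map $Q\to(S/\Theta)_k$ is an isomorphism.

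Suppose a monomial of degree $k$ with support $T$ is divisible by $x_v^2$. Choose $\lambda$ with $\lambda(p_v)=1$ and $\lambda(p_u)=0$ for $u\in T\setminus v$. Using $\theta_\lambda$ to replace one factor $x_v$, we rewrite the monomial in terms of monomials whose supports strictly contain $T$. By repetition,
\begin{equation}\label{EqStraight}
\text{the monomial lies in }\ \Theta+\Span\{x_F:T\subseteq F,\ |F|=k\}.
\end{equation}
In particular the map is onto.

Next let $F$ be a $k$-set and $v\in F\cap[r]$. As $|F\cup[r]|\leq\dim W$, we can choose $\lambda$ with $\lambda(p_v)=1$ and $\lambda(p_u)=0$ for all other $u\in F\cup[r]$. The relation $\theta_\lambda x_{F\setminus v}$ expresses $x_F$ in $Q$ through $k$-sets with fewer elements in $[r]$. Thus $\dim Q\leq\binom{n-r}k$. This is the dimension of $(S/\Theta)_k$, since $S/\Theta$ is a polynomial ring in $n-r-k+1$ variables. So the map is an isomorphism.

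By (\ref{EqStraight}), the monomials of degree $k$ supported on nonfaces span the same subspace of $(S/\Theta)_k$ as the squarefree ones among them. Hence
$$(\R[K]/\Theta)_k\cong Q/\Span\{x_F:F\notin K,\ |F|=k\}.$$
The dual of this space consists of the solutions of (\ref{EqSym}) supported on $K$. $\blacksquare$

\subsection{proof of Theorem \ref{ShiftThm}}
The columns of the two stress matrices define a symmetric and an exterior matroid on the $k$-subsets of $[n]$. By Theorem \ref{MainThm}, some family of $k$-sets has larger exterior rank than symmetric rank. A maximal subfamily which is independent in the exterior matroid is therefore dependent in the symmetric one. Extend this subfamily to a basis $B$ of the exterior matroid. Proposition \ref{Dictionary}, applied to the full simplex, gives $|B|=\binom nk-\binom{n-r}k$.

Let $K$ consist of $B$ and all subsets of $[n]$ of size less than $k$. Then $\sigma^e_{k,r}(K)=0<\sigma^s_{k,r}(K)$. So the $|B|$ sets of size $k$ in $\Delta^e(K)$ all meet $[r]$, and by counting they are all the $k$-sets which meet $[r]$. On the other hand $\Delta^s(K)$ contains a $k$-set avoiding $[r]$. Being shifted, it contains $\{r+1,\dots,r+k\}$.

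The $k$-sets of $\Delta^e(K)$ form a lexicographic initial segment, and those of $\Delta^s(K)$ form a different family of the same size. The first set in their symmetric difference thus lies in $\Delta^e(K)$, and $\Delta^s(K)\not\leq_L\Delta^e(K)$.

Finally, let $\Gamma$ be any shifted complex of dimension $k-1$. The number $\beta_{0,k+1}(\Gamma)$ counts its minimal nonfaces of size $k+1$. A $(k+1)$-set is a minimal nonface exactly when removing its least element leaves a face. Hence
$$\beta_{0,k+1}(\Gamma)=\sum_{F\in\Gamma,\ |F|=k}(\min F-1).$$
To get $\Delta^s(K)$ from $\Delta^e(K)$ one replaces a positive number of $k$-sets with $\min F\leq r$ by equally many with $\min F>r$. This strictly increases the sum. $\blacksquare$

\subsection{small parameters and proof of Theorem \ref{PosThm}}
\noindent\textit{Proof of (a)}: In the symmetric setting specialize to $p_v=(1,t_v,\dots,t_v^{r+k-2})$, with the $t_v\in\R$ algebraically independent. Functionals on $W$ become polynomials of degree at most $r+k-2$. Those which vanish on the $p_u$, $u\in G$, are the multiples of $\prod_{u\in G}(t-t_u)$. So (\ref{EqSym}) becomes
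$$\sum_{v\notin G}c_{G\cup v}\prod_{u\in G}(t_v-t_u)\;q_v=0,\qquad q_v=(1,t_v,\dots,t_v^{r-1}).$$
Let $D_F=\prod_{u<w\in F}(t_w-t_u)$. Then
$$D_G\prod_{u\in G}(t_v-t_u)=(-1)^{k-1}\epsilon(v,G)D_{G\cup v},$$
so $(c_F)$ solves this system if and only if $(c_FD_F)$ solves (\ref{EqExt}) for the vectors $q_v$. For $r\leq2$ the $q_v$ are generic up to scalar multiples, and such multiples only rescale columns. Hence the specialized stress space has the dimension $\sigma^e_{k,r}(K)$ computed in characteristic zero. This number is at least $\sigma^s_{k,r}(K)$, and at most the value of $\sigma^e_{k,r}(K)$ in any characteristic. $\blacksquare$

\medskip
\noindent\textit{Proof of (b)}: We may assume that $\F$ is algebraically closed and that $m=n-r\geq2$. We describe both numbers through products of vectors along the nonedges, as in the duality of Brakensiek, Dhar, Gao, Gopi and Zhang \cite{BDGGZ}. Let $V$ be the $m$-dimensional quotient of $\Span\{e_v\}$ by $g_1,\dots,g_r$, and let $q_v$ be the image of $e_v$. By the proof of Proposition \ref{Dictionary},
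$$\sigma^e_{2,r}(K)=\binom m2-|N|,$$
where $N$ is a maximal set of nonedges $\{u,v\}$ for which the $q_u\wedge q_v$ are independent.

Put $P=\Span\{q_uq_v:\{u,v\}\in N\}\subseteq\Sym^2V$. In characteristic $2$ there is a linear map $\Sym^2V\to\bigwedge^2V$ taking $yz$ to $y\wedge z$. It kills all squares, and it takes the given generators of $P$ to independent vectors. So $\dim P=|N|$ and $P$ contains no nonzero square.

We claim that $P\cap zV=0$ for some nonzero $z\in V$. If not, the closed cone
$$Y=\{(z,y)\in V\times V:zy\in P\}$$
projects onto the first factor with all fibers of positive dimension, so $\dim Y\geq m+1$. The diagonal of $V\times V$ is a linear subspace of codimension $m$, and therefore meets $Y$ in a nonzero point $(z,z)$. Then $z^2\in P$, a contradiction.

For such $z$, the space $P$ embeds in $\Sym^2V/zV=\Sym^2(V/\F z)$, which has dimension $\binom m2$. Reading $g_1,\dots,g_r$ and a lift of $z$ as linear forms in the $x_v$, we get
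$$\dim\bigl(\F[K]/(g_1,\dots,g_r,z)\bigr)_2\leq\binom m2-|N|.$$
The corresponding dimension for $r+1$ generic forms in characteristic zero is no larger, and it equals $\sigma^s_{2,r}(K)$. $\blacksquare$

\medskip
\noindent\textit{Proof of the last assertion}: Let $K$ be a graph. By (b), for every $r$ the graph $\Delta^s(K)$ has at most as many edges avoiding $[r]$ as $\Delta^e(K)$. In a shifted graph the edges with least element $r$ form an initial segment of $\{r,r+1\},\{r,r+2\},\dots$, so these numbers determine the graph. At the first $r$ where they differ, $\Delta^s(K)$ has more edges with least element $r$. Hence $\Delta^s(K)\leq_L\Delta^e(K)$.

For the Betti numbers we use Hochster's formula (see \cite{HH}),
$$\beta_{i,j}(\Gamma)=\sum_{|T|=j}\dim\widetilde H_{j-i-2}(\Gamma_T),$$
where $\Gamma_T$ is the subcomplex induced on $T$. If $\Gamma$ is a shifted graph, then $\dim H_1(\Gamma_T)$ is the number of edges of $\Gamma_T$ which avoid $\min T$. So for $j\geq2$
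$$\sum_{|T|=j}\dim H_1(\Gamma_T)=\sum_{e\in E(\Gamma)}\left[\binom{n-2}{j-2}-\binom{n-1-\min e}{j-2}\right].$$
The summand is nondecreasing in $\min e$, so the sum for $\Delta^s(K)$ is at most the sum for $\Delta^e(K)$. By Euler's formula, the analogous sum for $\widetilde H_0$ differs from this one by a function of $n$, $j$ and the number of edges. It therefore satisfies the same inequality. $\blacksquare$

\medskip
\noindent\textbf{Remark} Together with the result of \cite{AHH}, Conjecture \ref{Conj}(a) would have implied that exterior shifting in characteristic zero never lowers a graded Betti number. Our examples do not decide this weaker statement.

\begin{prob}
Is $\beta_{i,j}(K)\leq\beta_{i,j}(\Delta^e(K))$ for every $K$ and all $i,j$?
\end{prob}

\begin{thebibliography}{99}
\bibitem{AHH} A. Aramova, J. Herzog and T. Hibi, Shifting operations and graded Betti numbers, \emph{J. Algebraic Combin.} 12 (2000), 207--222.

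\bibitem{BDGGZ} J. Brakensiek, M. Dhar, J. Gao, S. Gopi and Z. Zhang, Rigidity matroids and linear algebraic matroids with applications to matrix completion and tensor codes, arXiv preprint, 2024.

\bibitem{CS} L. Crespo Ruiz and F. Santos, Bar-and-joint rigidity on the moment curve coincides with cofactor rigidity on a conic, \emph{Combinatorial Theory} 3 (2023).

\bibitem{HH} J. Herzog and T. Hibi, \emph{Monomial Ideals}, Graduate Texts in Mathematics 260, Springer, 2011.

\bibitem{KalaiHyper} G. Kalai, Hyperconnectivity of graphs, \emph{Graphs Combin.} 1 (1985), 65--79.

\bibitem{KalaiSurvey} G. Kalai, Algebraic shifting, in: \emph{Computational Commutative Algebra and Combinatorics}, Adv. Stud. Pure Math. 33 (2002), 121--163.

\bibitem{Lee} C. W. Lee, P.L.-spheres, convex polytopes, and stress, \emph{Discrete Comput. Geom.} 15 (1996), 389--421.

\bibitem{MH} S. Murai and T. Hibi, Algebraic shifting and graded Betti numbers, \emph{Trans. Amer. Math. Soc.} 361 (2009), 1853--1865.

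\bibitem{Nevo} E. Nevo, Embeddability and stresses of graphs, arXiv preprint, November 2004.

\bibitem{Schenzel} P. Schenzel, On the number of faces of simplicial complexes and the purity of Frobenius, \emph{Math. Z.} 178 (1981), 125--142.

\bibitem{TW} T.-S. Tay and W. Whiteley, A homological interpretation of skeletal rigidity, \emph{Adv. in Appl. Math.} 25 (2000), 102--151.

\bibitem{Tyomkyn} M. Tyomkyn, On plane rigidity matroids, arXiv:2602.11892.
\end{thebibliography}

\end{document}
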